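\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Generic Miura potentials]{Inverse scattering for generic Miura potentials\\ by splitting at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hryniv, Mykytyuk, and Perry proved that the scattering map is a homeomorphism from the Miura potentials with distinct left and right Riccati representatives onto an explicit set of reflection coefficients. We give a short, self-contained proof. The scattering map is written as a composition of three maps, which are inverted one at a time. Each part of the potential is recovered exactly once, so no consistency argument is needed. The Marchenko equation is never differentiated, and the transmission coefficient is not reconstructed.
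\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

This paper concerns inverse scattering for the equation
\begin{equation}\label{eq.S}
    -y''+qy=k^2y,\qquad x\in\R,
\end{equation}
when $q$ is a \emph{Miura potential}, that is, a distribution $u'+u^2$ with a real-valued $u\in L^2(\R)$. Any such $u$ is a \emph{Riccati representative} of $q$; see \cite{KPST}. Our aim is a simpler proof of the main theorem of Hryniv, Mykytyuk, and Perry \cite{HMP}, which we now recall.

Let $X$ be the space of real-valued functions in $L^1(\R)\cap L^2(\R)$, normed by the sum of the two norms. Let $X_0^\pm$ be the subspaces of functions vanishing outside $\R^+=(0,\infty)$ and $\R^-=(-\infty,0)$, respectively. The class $\cQ$ consists of the potentials that have Riccati representatives $u_+$ and $u_-$ with $u_\pm\in L^2(\R)\cap L^1(\R^\pm)$. The coordinates
\begin{equation}\label{eq.coord}
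    w_+=u_+|_{\R^+},\qquad w_-=u_-|_{\R^-},\qquad \alpha=(u_--u_+)(0)
\end{equation}
identify $\cQ$ with $X_0^+\times X_0^-\times[0,\infty)$ and define its topology (see \S\ref{sec.riccati}). The \emph{generic} potentials, those with $u_+\ne u_-$ or equivalently $\alpha>0$, form the set $\cQ_{>0}$. The others are \emph{exceptional}.

For real $k\neq0$, the Jost solutions of \eqref{eq.S} are fixed by $f_\pm(x,k)=e^{\pm ikx}+o(1)$ as $x\to\pm\infty$. The reflection coefficients $r_\pm$ are defined by the requirement that
\begin{equation}\label{eq.rdef}
    f_\mp(\,\cdot\,,k)\quad\text{is a multiple of}\quad
    f_\pm(\,\cdot\,,-k)+r_\pm(k)f_\pm(\,\cdot\,,k),
\end{equation}
and the scattering maps are $\cS_\pm:q\mapsto r_\pm$. Put
\[
    \widehat f(k)=\int_\R e^{2ikx}f(x)\,dx,\qquad
    W=\{\widehat f: f\in X\},\qquad \|\widehat f\|_W=\|f\|_X .
\]
Every $r\in W$ satisfies $r(-k)=\overline{r(k)}$. With $\widetilde r(k)=(1-|r(k)|^2)/k^2$, let
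\begin{align*}
    \cR&=\{r\in W: |r(k)|<1\text{ for all real }k\ne0\},\\
    \cR_{>0}&=\{r\in\cR: r(0)=-1,\ \widetilde r\in W,\ \widetilde r(0)>0\}.
\end{align*}
The set $\cR$ carries the topology of $W$, while $\cR_{>0}$ carries the metric $\|r_1-r_2\|_W+\|\widetilde r_1-\widetilde r_2\|_W$.

\begin{theorem}[{\cite[Theorem 1.1]{HMP}}]\label{thm.main}
Each of $\cS_+$ and $\cS_-$ maps $\cQ_{>0}$ homeomorphically onto $\cR_{>0}$.
\end{theorem}

The proof in \cite{HMP}, the only one we know of, follows the classical scheme of \cite{DT,Mar}. From $r$ one builds the transmission coefficient and the second reflection coefficient, and solves a right and a left Marchenko equation. Differentiation of these equations, after mollification, shows that each produces a potential. One then has to prove that the two potentials agree and have the prescribed scattering data. The integral representations of the Jost solutions, the Marchenko equations, and the estimates for the reconstructed representatives are taken from the paper \cite{FHMP} on the exceptional case.

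Our proof uses no result of \cite{HMP} or \cite{FHMP}. We factor $\cS_+$ as
\[
    (w_+,w_-,\alpha)\longmapsto(w_+,h,\alpha)\longmapsto(w_+,\rho)\longmapsto r_+ ,
\]
where $h$ is a Weyl function of the left half-line and $\rho$ is the reflection coefficient of the potential with coordinates $(0,w_-,\alpha)$. The last two arrows are linear fractional formulas. We show that each arrow is a homeomorphism, after which nothing is left to verify. Two observations keep this short. First, the half-line map has an explicit analytic left inverse, obtained by solving linear equations in spaces built from $X$. By the identity theorem it is also a right inverse. This replaces the differentiation, the mollification, and the estimates (\S\ref{subsec.half}). Second, the singular behavior at zero energy is confined to the relation
\[
    \frac{1-\rho}{1+\rho}=h+\frac{i\alpha}{k},
\]
and the conditions defining $\cR_{>0}$ are just what is needed to split off the pole (\S\ref{subsec.zero}).

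Several ingredients are known. The coordinates \eqref{eq.coord}, the passage to a ZS-AKNS system, and the use of the algebra $W$ come from \cite{KPST,FHMP,HMP}; analyticity of the exceptional scattering map and its inverse is proved in \cite{FHMP}. Cutting a potential into fragments is a standard device \cite{AKM}, which also underlies the treatment of the nonlinear Fourier transform in \cite{TT,BG}. Grudsky and Rybkin \cite{GR} split off the analytic part of a reflection coefficient and use Hankel operators as we do, and \cite{GRR} expresses reflection coefficients of Miura potentials through Weyl functions. Formula \eqref{eq.III} below has the form of the Adamyan--Arov--Krein parametrization \cite{AAK}. The statements of Propositions \ref{prop.half} and \ref{prop.I} are versions of classical results of Krein's school; see \cite{KMA,Den,KM}. In \S\ref{subsec.zero}, the idea of deriving a Hankel equation for a tail integral goes back to Marchenko \cite[Ch.~3]{Mar} (see also \cite{Gus,EHT}), and removing the pole is a boundary step of the Julia--Nevanlinna algorithm. Our contribution is the proof assembled from these ingredients and the two observations above.

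In \S\ref{sec.riccati} we justify the coordinates \eqref{eq.coord}. The factorization is derived in \S\ref{sec.direct}, and its factors are inverted in \S\ref{sec.inverse}.

\emph{Notation.} The space $W$ is a real Banach algebra under pointwise multiplication. It is the direct sum of the subalgebras $W_\pm=\{\widehat f:f\in X_0^\pm\}$, and the projection $P$ onto $W_+$ is a contraction in the norms of both $W$ and $L^2(\R)$. For real $k$ we write $\varphi^*(k)=\overline{\varphi(k)}$; this involution interchanges $W_+$ and $W_-$. Multiplication by $e_x(k)=e^{2ikx}$ corresponds to translation in $X$. It is thus a strongly continuous group of isometries of $W$, and it preserves $W_+$ for $x\ge0$.

Let $Y$ be the Banach space of continuous curves $[0,\infty)\to W_+$ that tend to $0$ at infinity, with the supremum norm. Bold letters denote curves. Each $\varphi\in W$ gives a curve $\tau\varphi\in Y$ with values $\tau_x\varphi=P(e_{-x}\varphi)$, and $\|\tau\varphi\|_Y\le\|\varphi\|_W$.

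Elements of $\R+W_+$ extend analytically to the upper half-plane $\Cp$ and continuously to $\overline{\Cp}\cup\{\infty\}$. They are the Poisson integrals of their boundary values, so bounds such as $|\varphi|<1$ or $\re\varphi>0$ hold in $\Cp$ if they hold a.e.\ on $\R$. We use \emph{Wiener's lemma} \cite{GRS} in the following form:
\begin{quote}
If $\varphi\in1+W$ has no zeros on $\R$, then $1/\varphi\in1+W$. If $\varphi\in 1+W_+$ has no zeros in $\overline{\Cp}$, then $1/\varphi\in1+W_+$.
\end{quote}
The usual statement has $L^1$ in place of $X$; it implies this one because $1/\varphi-1=(1-\varphi)/\varphi\in L^2(\R)$. Our other tools are the Fredholm alternative, the inverse function theorem, and elementary facts about real-analytic maps of Banach spaces: bounded multilinear maps, inversion in a Banach algebra, and compositions of analytic maps are analytic.

\section{Riccati representatives}\label{sec.riccati}

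The following lemma is contained in \cite[\S2]{HMP}. We prove it for completeness.

\begin{lemma}\label{lem.coord}
A potential $q\in\cQ$ determines $u_\pm$ uniquely. The difference $u_--u_+$ is continuous and vanishes identically if $\alpha=0$. The map \eqref{eq.coord} is a bijection of $\cQ$ onto $X_0^+\times X_0^-\times[0,\infty)$.
\end{lemma}

\begin{proof}
Two functions $u$ and $u+v$ in $L^2$ represent the same potential exactly when $v$ is locally absolutely continuous and $v'=-2uv-v^2$. The solution of this equation is
\begin{equation}\label{eq.v}
    v(x)=\frac{v(0)\eta(x)}{1+v(0)\int_0^x\eta},\qquad
    \eta(x)=\exp\Bigl(-2\int_0^xu\Bigr).
\end{equation}
If $u\in L^1(\R^\pm)$, then $\eta$ has a positive limit at $\pm\infty$. Hence $v$ exists on all of $\R^\pm$ if and only if $\pm v(0)\ge0$, and then $v\in L^2(\R^\pm)$. This gives $\alpha\ge0$. Applied in both orders to two candidates for $u_+$, or for $u_-$, it gives $v(0)=0$ and so $v=0$.

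Given $(w_+,w_-,\alpha)$, we are forced to define $u_-$ on $\R^+$ as $u+v$ with $u=w_+$ and $v(0)=\alpha$, and $u_+$ on $\R^-$ as $u+v$ with $u=w_-$ and $v(0)=-\alpha$. The resulting functions $u_\pm$ lie in $L^2(\R)\cap L^1(\R^\pm)$. Their difference is continuous at $0$ and satisfies $(u_--u_+)'=u_+^2-u_-^2$ on both half-lines, hence on $\R$. So they represent the same potential.
\end{proof}

\begin{remark}\label{rem.flip}
Write $\check u(x)=-u(-x)$. If $u$ represents $q(x)$, then $\check u$ represents $q(-x)$. Thus $q(x)\mapsto q(-x)$ is the homeomorphism $(w_+,w_-,\alpha)\mapsto(\check w_-,\check w_+,\alpha)$ of $\cQ_{>0}$. By \eqref{eq.rdef} it interchanges $r_+$ and $r_-$, so it suffices to prove Theorem~\ref{thm.main} for $\cS_+$.
\end{remark}

\section{Direct scattering}\label{sec.direct}

In \S\ref{subsec.jost} we attach to each $w\in X_0^+$ a pair of functions $(A_w,B_w)$, which encodes the Jost solution at $x=0$. Introduce the sets
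\[
    \cH=\{h\in1+W_+:\re h>0\text{ on }\R\},\qquad \cA=\cR_{>0}\cap W_+,
\]
with the topologies of $1+W_+$ and $\cR_{>0}$, respectively. The goal of this section is the following factorization.

\begin{theorem}\label{thm.direct}
The formulas
\begin{alignat}{2}
    h_w&=\frac{A_w-B_w}{A_w+B_w},&\qquad X_0^+\ni w&\mapsto h_w\in\cH,\label{eq.I}\\
    \frac{1-\rho}{1+\rho}&=h+\frac{i\alpha}{k},&\qquad \cH\times\R^+\ni(h,\alpha)&\mapsto\rho\in\cA,\label{eq.II}\\
    r&=\frac{A_w^*\rho-B_w^*}{A_w-B_w\rho},&\qquad X_0^+\times\cA\ni(w,\rho)&\mapsto r\in\cR_{>0}\label{eq.III}
\end{alignat}
define continuous maps. If $q\in\cQ_{>0}$ has coordinates $(w_+,w_-,\alpha)$, then $r_+$ is obtained by taking $h=h_{\check w_-}$ in \eqref{eq.II} and then $w=w_+$ in \eqref{eq.III}.
\end{theorem}

\subsection{Jost solutions on a half-line}\label{subsec.jost}

For $w\in X_0^+$, consider the equations
\begin{equation}\label{eq.volterra}
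\begin{aligned}
    \bm A(x)-1&=-\int_x^\infty w(y)\bm B(y)\,dy,\\
    \bm B(x)&=-\tau_x\widehat w-\int_x^\infty w(y)e_{y-x}\bigl(\bm A(y)-1\bigr)\,dy .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.jost}
System \eqref{eq.volterra} has a unique solution $(\bm A-1,\bm B)\in Y\times Y$. It depends analytically on $w$ and equals $(0,-\tau\widehat w)+O(\|w\|_X^2)$ as $w\to0$. For each $k\in\overline{\Cp}$,
\begin{equation}\label{eq.ode}
    \bm A'=w\bm B,\qquad \bm B'=-2ik\bm B+w\bm A,
\end{equation}
and $|\bm A|^2-|\bm B|^2\ge1$, with equality for real $k$.
\end{lemma}

\begin{proof}
The integral terms define a bounded operator $L_w$ on $Y\times Y$ that is linear in $w$. Since the variables in the iterated integrals are ordered, $\|L_w^n\|\le\|w\|_{L^1}^n/n!$. So $I-L_w$ is invertible, and the solution $(I-L_w)^{-1}(0,-\tau\widehat w)$ depends on $w$ as stated. At a fixed $k$, the second equation reads $\bm B(x)=-\int_x^\infty w(y)e_{y-x}\bm A(y)\,dy$, and \eqref{eq.ode} follows. Finally, $|\bm A|^2-|\bm B|^2$ has derivative $-4(\im k)|\bm B|^2$ and tends to $1$ as $x\to\infty$.
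\end{proof}

Set $(A_w,B_w)=(\bm A(0),\bm B(0))$. Call a pair $(A,B)$ \emph{admissible} if
\[
    A,\ 1/A\in1+W_+,\qquad B\in W_+,\qquad AA^*-BB^*=1 .
\]
By Lemma~\ref{lem.jost} and Wiener's lemma, $(\bm A(x),\bm B(x))$ is admissible for all $x\ge0$.

If $u$ represents $q$ and $y\in H^1_{\mathrm{loc}}$, put $y^{[1]}=y'-uy$. The Leibniz rule turns \eqref{eq.S} into the system
\[
    y'=uy+y^{[1]},\qquad (y^{[1]})'=-k^2y-uy^{[1]},
\]
whose coefficients are locally integrable. In particular, $y$ and $y^{[1]}$ are continuous, and solutions on a half-line extend uniquely to $\R$. Taking $u=u_+$ and $w=w_+$, we see from \eqref{eq.ode} that the right Jost solution is given for $x\ge0$ by
\begin{equation}\label{eq.f}
    f_+=e^{ikx}(\bm A+\bm B),\qquad f_+'-u_+f_+=ike^{ikx}(\bm A-\bm B).
\end{equation}
The left one is obtained by the reflection of Remark~\ref{rem.flip}.

\subsection{Factorization of the scattering map}\label{subsec.factor}

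\begin{proof}[Proof of Theorem~\ref{thm.direct}]
In each of the three cases, continuity will be evident from the formulas, since multiplication and inversion in a Banach algebra are continuous.

\emph{The map \eqref{eq.I}.} Write $(A,B)=(A_w,B_w)$. As $|A|>|B|$ in $\overline{\Cp}$, the function $A+B$ is invertible in $1+W_+$. On the real line,
\begin{equation}\label{eq.reh}
    \re h_w=|A+B|^{-2}>0 .
\end{equation}

\emph{The map \eqref{eq.II}.} The function $\ell(k)=1/(1-ik)$ belongs to $W_+$, and $1-\ell=-ik\ell$. Put
\[
    \Delta=(1-\ell)(1+h)+\alpha\ell=(1-\ell)\Bigl(1+h+\frac{i\alpha}k\Bigr)\in2+W_+ .
\]
Then $\Delta(0)=\alpha\neq0$. At the other points of $\overline{\Cp}$ we have $\re(h+i\alpha/k)>0$, so $\Delta$ has no zeros and is invertible. Solving \eqref{eq.II} gives
\[
    1+\rho=\frac{2(1-\ell)}{\Delta},\qquad
    \widetilde\rho=\frac{2\ell\ell^*(h+h^*)}{\Delta\Delta^*}.
\]
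Thus $\rho\in W_+$, $\rho(0)=-1$, and $\widetilde\rho$ is an everywhere positive element of $W$. Hence $\rho\in\cA$.

\emph{The map \eqref{eq.III}.} Since $|\rho|\le1$ in $\overline{\Cp}$, the function $A-B\rho$ is invertible in $1+W_+$, and $r\in W$. The identity $AA^*-BB^*=1$ gives
\begin{equation}\label{eq.split}
    1-|r|^2=\frac{1-|\rho|^2}{|A-B\rho|^2},\qquad
    r+\frac{B^*}{A}=\frac{\rho}{A(A-B\rho)}\in W_+ .
\end{equation}
So $\widetilde r=\widetilde\rho\,|A-B\rho|^{-2}$ is a positive element of $W$. At $k=0$ both $A$ and $B$ are real, whence $r(0)=-1$. Therefore $r\in\cR_{>0}$.

\emph{The reflection coefficient.} Fix a real $k\ne0$, and let $h=h_{\check w_-}$ and $(A,B)=(A_{w_+},B_{w_+})$. By the reflected form of \eqref{eq.f}, at $x=0$ we have $f_-\ne0$ and $f_-'-u_-f_-=-ikhf_-$. Since $(u_--u_+)(0)=\alpha$,
\begin{equation}\label{eq.match}
    f_-'-u_+f_-=-ik\Bigl(h+\frac{i\alpha}{k}\Bigr)f_-
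    =-ik\,\frac{1-\rho}{1+\rho}\,f_-\qquad\text{at }x=0.
\end{equation}
Write $f_-=a\overline{f_+}+cf_+$, and set $C=aA^*+cB$ and $D=aB^*+cA$. By \eqref{eq.f}, at $x=0$ we have $f_-=C+D$ and $f_-'-u_+f_-=-ik(C-D)$. So \eqref{eq.match} says that $D=\rho C$, that is,
\[
    c(A-B\rho)=a(A^*\rho-B^*).
\]
As $a$ and $c$ are not both zero, $a\neq0$, and $r_+=c/a$ is given by \eqref{eq.III}.
\end{proof}

\section{The inverse problem}\label{sec.inverse}

In view of Theorem~\ref{thm.direct} and Remark~\ref{rem.flip}, Theorem~\ref{thm.main} is a consequence of the next statement.

\begin{theorem}\label{thm.inverse}
Each of the maps \eqref{eq.I}, \eqref{eq.II}, \eqref{eq.III} is a bijection with continuous inverse.
\end{theorem}

After some preparation in \S\ref{subsec.linear} and \S\ref{subsec.half}, we invert \eqref{eq.III} and \eqref{eq.I} in \S\ref{subsec.halves}, and \eqref{eq.II} in \S\ref{subsec.zero}.

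\subsection{Hankel and Volterra operators}\label{subsec.linear}

For $\varphi\in W$ and $\bm Z\in Y$, define operators on $W_+$ by
\[
    T_\varphi\widehat f=P(\varphi\widehat f^{\,*})=\int_0^\infty f(x)\,\tau_x\varphi\,dx,\qquad
    V_{\bm Z}\widehat f=\int_0^\infty f(x)\,e_x\bm Z(x)\,dx .
\]
Clearly $T_\varphi=T_{P\varphi}$, $\|T_\varphi\|\le\|\varphi\|_W$, and $\|V_{\bm Z}\|\le\|\bm Z\|_Y$.

\begin{lemma}\label{lem.inv}
For $\varphi\in\cR$ and $\bm Z\in Y$, the operators $I\pm T_\varphi$ and $I+V_{\bm Z}$ are invertible on $W_+$.
\end{lemma}

\begin{proof}
Both $T_\varphi$ and $V_{\bm Z}$ integrate $f$ against a curve in $Y$. Uniform approximation of the curve by step functions of bounded support gives norm approximation by operators of finite rank. So both are compact, and only injectivity has to be checked.

If $g\ne0$, then $\|T_\varphi g\|_{L^2}\le\|\varphi g^*\|_{L^2}<\|g\|_{L^2}$, because $|\varphi|<1$ a.e. For $V_{\bm Z}$, use the norm $\|\widehat f\|_\lambda=\int_0^\infty e^{-\lambda t}|f(t)|\,dt$ with $\lambda>0$. It satisfies $\|e_xg\|_\lambda=e^{-\lambda x}\|g\|_\lambda$ and, by the Cauchy--Schwarz inequality, $\|g\|_\lambda\le(2\lambda)^{-1/2}\|g\|_W$. Hence
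\[
    \|V_{\bm Z}g\|_\lambda\le(2\lambda)^{-1/2}\|\bm Z\|_Y\|g\|_\lambda<\|g\|_\lambda
\]
for $g\ne0$ and large $\lambda$.
\end{proof}

\begin{lemma}\label{lem.mar}
Let $r\in\cR$, and let $(A,B)$ be an admissible pair with $r+B^*/A\in W_+$. Then
\begin{equation}\label{eq.CD}
    C:=A^*+rB\in1+W_+,\qquad D:=B^*+rA\in W_+,\qquad AC-BD=1,
\end{equation}
and the Marchenko equations
\begin{equation}\label{eq.mar}
    (I\pm T_{r^*})(A\pm B-1)=\mp Pr^*
\end{equation}
hold. In particular, there is at most one such pair for a given $r$.
\end{lemma}

\begin{proof}
We have $D=A(r+B^*/A)\in W_+$ and $AC-BD=AA^*-BB^*=1$, so $C=(1+BD)/A\in1+W_+$. Therefore
\[
    (A\pm B-1)\pm r^*(A\pm B)^*=(C\pm D-1)^*\in W_- .
\]
Applying $P$ gives \eqref{eq.mar}. Uniqueness follows from Lemma~\ref{lem.inv}, since $r^*\in\cR$.
\end{proof}

\subsection{Reconstruction on a half-line}\label{subsec.half}

For $w\in X_0^+$, put $r_w=-B_w^*/A_w$. This function lies in $\cR$, as $|B_w|<|A_w|$.

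\begin{proposition}\label{prop.half}
For every $r\in\cR$ there is exactly one $w\in X_0^+$ with $r-r_w\in W_+$. It depends continuously on $r$.
\end{proposition}

\begin{proof}
Define $\Phi:X_0^+\to W_+$ by $\Phi(w)=Pr_w^*=-P(B_w/A_w^*)$. The equation to be solved is $\Phi(w)=Pr^*$. By Lemma~\ref{lem.jost}, $\Phi$ is analytic and
\begin{equation}\label{eq.lin}
    \Phi(w)=\widehat w+O(\|w\|_X^2),\qquad w\to0 .
\end{equation}

\emph{Step 1: an analytic map $\Psi$ in the opposite direction.} For $\varphi\in W_+$, define an operator on $Y$ by $(\mathbf T_\varphi\bm Z)(x)=T_{\tau_x\varphi}\bm Z(x)$. It is linear in $\varphi$ and has norm at most $\|\varphi\|_W$. Let $U\subset W_+$ be the open set of those $\varphi$ for which both operators $I\pm\mathbf T_\varphi$ are invertible. For $\varphi\in U$, define first $(\bm A-1,\bm B)\in Y\times Y$ and then $w=\Psi(\varphi)\in X_0^+$ by the linear equations
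\begin{align}
    (I\pm\mathbf T_\varphi)(\bm A\pm\bm B-1)&=\mp\tau\varphi,\label{eq.Psi1}\\
    (I+V_{\bm A-1})\widehat w&=-\bm B(0).\label{eq.Psi2}
\end{align}
By Lemma~\ref{lem.inv} and the analyticity of inversion, $\Psi:U\to X_0^+$ is well defined and analytic.

The set $U$ contains $\varphi=Pr^*$ for every $r\in\cR$. Indeed, $\tau_x\varphi=P\bigl((e_xr)^*\bigr)$ and $(e_xr)^*\in\cR$, so the operators $I\pm T_{\tau_x\varphi}$ are invertible. Their inverses are norm continuous in $x$ and tend to $I$ as $x\to\infty$, so they define bounded inverses of $I\pm\mathbf T_\varphi$. In particular, $U$ contains the range of $\Phi$.

\emph{Step 2: $\Psi(\Phi(w))=w$.} Let now $\bm A,\bm B$ be the solution of \eqref{eq.volterra}. For real $k$, equations \eqref{eq.ode} show that $\bm R=-\bm B^*/\bm A$ satisfies $\bm R'=2ik\bm R-w\bm A^{-2}$. As $\bm R(0)=r_w$, we obtain
\[
    e_xr_w+\frac{\bm B(x)^*}{\bm A(x)}
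    =\int_0^xw(y)e_{x-y}\,dy+\int_0^xw(y)e_{x-y}\bigl(\bm A(y)^{-2}-1\bigr)\,dy .
\]
Both terms on the right belong to $W_+$. So Lemma~\ref{lem.mar} applies to $e_xr_w$ and the pair $(\bm A(x),\bm B(x))$ for each $x\ge0$. It gives \eqref{eq.Psi1} with $\varphi=\Phi(w)$. Equation \eqref{eq.Psi2} is the second equation of \eqref{eq.volterra} at $x=0$. Thus $\Psi(\Phi(w))=w$, and $\Phi$ is injective.

\emph{Step 3: $\Phi(\Psi(Pr^*))=Pr^*$ for $r\in\cR$.} By \eqref{eq.lin} and the inverse function theorem, the range of $\Phi$ contains a neighborhood of $0$. By Step~2, $\Phi\circ\Psi$ is the identity there. Since $sr\in\cR$ for $0\le s\le1$, the function
\[
    s\longmapsto\Phi\bigl(\Psi(sPr^*)\bigr)-sPr^*
\]
is analytic on an open interval containing $[0,1]$. It vanishes near $s=0$, hence also at $s=1$.

The unique solution is therefore $w=\Psi(Pr^*)$, which is continuous in $r$.
\end{proof}

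\subsection{Recovery of the two representatives}\label{subsec.halves}

\begin{proposition}\label{prop.III}
The map \eqref{eq.III} has a continuous inverse $\cR_{>0}\to X_0^+\times\cA$.
\end{proposition}

\begin{proof}
Let $r\in\cR_{>0}$. By \eqref{eq.split}, the first component of any preimage is the function $w$ of Proposition~\ref{prop.half}. Take this $w$, put $(A,B)=(A_w,B_w)$, and define $C,D$ by \eqref{eq.CD}. For $\rho\in\cA$, equation \eqref{eq.III} is equivalent to $\rho C=D$.

On the real line,
\begin{equation}\label{eq.CD2}
    |C|^2-|D|^2=(|A|^2-|B|^2)(1-|r|^2)=1-|r|^2\ge0 .
\end{equation}
Hence $|AC-1|=|BD|\le|AC|$, which means that $\re(AC)\ge\frac12$. This bound extends to $\overline{\Cp}$, so $C$ is invertible in $1+W_+$. The only candidate is thus $\rho=D/C\in W_+$. Since $r(0)=-1$, we have $D(0)=-C(0)$ and $\rho(0)=-1$. By \eqref{eq.CD2}, $\widetilde\rho=\widetilde r/(CC^*)$ is a positive element of $W$. Therefore $\rho\in\cA$, and $w$, $\rho$, $\widetilde\rho$ depend continuously on $r\in\cR_{>0}$.
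\end{proof}

\begin{proposition}\label{prop.I}
The map \eqref{eq.I} has a continuous inverse $\cH\to X_0^+$.
\end{proposition}

\begin{proof}
Let $h\in\cH$ and $\mu=\re h=(h+h^*)/2$. By Wiener's lemma,
\[
    \log\mu=\int_0^1\frac{\mu-1}{1+s(\mu-1)}\,ds
\]
belongs to $W$ and depends continuously on $h$. Being real, it equals $P\log\mu+(P\log\mu)^*$. So $M=\exp(-P\log\mu)$ is an invertible element of $1+W_+$ with $|M|^{-2}=\mu$. As $1+h$ has no zeros in $\overline{\Cp}$, the pair
\[
    A=\tfrac12M(1+h),\qquad B=\tfrac12M(1-h)
\]
is admissible. Let $w$ be the function that Proposition~\ref{prop.half} assigns to $r=-B^*/A\in\cR$; it is continuous in $h$. Both $(A,B)$ and $(A_w,B_w)$ satisfy the hypotheses of Lemma~\ref{lem.mar} for this $r$. Hence they coincide, and $h_w=h$.

Suppose that also $h_z=h$ for some $z\in X_0^+$, and put $M_z=A_z+B_z$. By \eqref{eq.reh}, $|M_z|=|M|$ on $\R$, so
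\[
    M_z/M=(M/M_z)^*\in(1+W_+)\cap(1+W_-)=\{1\}.
\]
Thus $(A_z,B_z)=(A,B)$ and $r_z=r$, and Proposition~\ref{prop.half} gives $z=w$.
\end{proof}

\subsection{The pole at zero energy}\label{subsec.zero}

For $\rho\in\cA$, the function
\[
    p=(1+k^2)\widetilde\rho=1-\rho\rho^*+\widetilde\rho
\]
is a positive element of $1+W$ and depends continuously on $\rho$. We first show that $1+\rho$ can be divided by $k$.

\begin{lemma}\label{lem.div}
If $\rho\in\cA$, then $1+\rho=2ikg$, where $g\in W_+$ depends continuously on $\rho$ and $g(0)<0$.
\end{lemma}

\begin{proof}
Write $\rho=\widehat F$ with $F\in X_0^+$, and for $x\ge0$ put
\[
    G(x)=\int_x^\infty F(t)\,dt,\qquad
    (\Gamma f)(x)=\int_0^\infty F(x+t)f(t)\,dt .
\]
The function $G$ is bounded, tends to $0$ at infinity, and has $G(0)=\rho(0)=-1$. The point is to prove that $G\in X_0^+$. Note that $\widehat{\Gamma f}=T_\rho\widehat f$, so $I+\Gamma$ is invertible on $X_0^+$ by Lemma~\ref{lem.inv}.

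Define $E\in X$ by
\[
    \widehat E=\tfrac12ik\widetilde\rho=\tfrac14(\ell-\ell^*)p\in W,\qquad \ell(k)=1/(1-ik).
\]
The distribution $E'$ has Fourier transform $-2ik\widehat E=1-\rho\rho^*$, so $E'=-\Gamma F$ on $\R^+$. Since $E$ is integrable, Fubini's theorem and an integration by parts give, for a.e.\ $x>0$,
\[
    E(x)=\int_x^\infty(\Gamma F)(y)\,dy=\int_0^\infty G(x+t)F(t)\,dt=-G(x)-(\Gamma G)(x).
\]
Let $G_0\in X_0^+$ solve $(I+\Gamma)G_0=-E|_{\R^+}$. Then $J=G-G_0\in L^\infty+L^2$ satisfies $J+\Gamma J=0$. The kernel of $\Gamma$ is symmetric, so
\[
    \int_0^\infty J\,(f+\Gamma f)\,dx=\int_0^\infty(J+\Gamma J)\,f\,dx=0,\qquad f\in X_0^+ .
\]
Here Fubini's theorem applies because $x\mapsto\int_0^\infty|F(x+t)f(t)|\,dt$ lies in $L^1\cap L^2$. As $I+\Gamma$ maps onto $X_0^+$, we conclude that $J=0$. Thus
\[
    g:=\widehat G=-(I+T_\rho)^{-1}P\widehat E
\]
belongs to $W_+$ and is continuous in $\rho$. Integration by parts gives $2ikg=1+\rho$.

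Finally, $\rho$ is real on the positive imaginary axis, and Poisson's formula yields
\[
    -2g(iy)=\frac{1+\rho(iy)}{y}=\frac1\pi\int_\R\frac{1+\re\rho(k)}{k^2+y^2}\,dk,\qquad y>0 .
\]
The right-hand side is positive and increases as $y$ decreases to $0$. Hence $g(0)<0$.
\end{proof}

\begin{proposition}\label{prop.II}
The map \eqref{eq.II} has a continuous inverse $\cA\to\cH\times\R^+$.
\end{proposition}

\begin{proof}
The map is injective because $h$ is bounded near $k=0$ and $1/k$ is not. Let $\rho\in\cA$, take $g$ from Lemma~\ref{lem.div}, and put $H=(1-\rho)/(1+\rho)$. Since $g(0)\ne0$ and $|\rho|<1$ in $\overline{\Cp}\setminus\{0\}$, the function $g$ has no zeros in $\overline{\Cp}$. Therefore
\[
    N=2(ik-1)g=1+\rho-2g
\]
is invertible in $1+W_+$. For real $k\neq0$,
\[
    \re H=\frac{1-|\rho|^2}{|1+\rho|^2}=\frac{\widetilde\rho}{4|g|^2}=\frac{p}{NN^*}=:\mu ,
\]
and $\mu$ is an element of $1+W$ that is positive on all of $\R$. Set
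\begin{equation}\label{eq.halpha}
    h=1+2P(\mu-1),\qquad \alpha=-1/g(0).
\end{equation}
Then $\re h=\mu$, so $(h,\alpha)\in\cH\times\R^+$, and this pair depends continuously on $\rho$.

The function
\[
    -ik(H-h)=ikh-\frac{1-\rho}{2g}
\]
is analytic in $\Cp$, continuous in $\overline{\Cp}$, and real on $\R$. It is $o(|k|)$ at infinity, because $H$ and $h$ both tend to $1$. By the reflection principle and Liouville's theorem it is constant, and its value at $k=0$ is $\alpha$. Thus $H=h+i\alpha/k$, which is \eqref{eq.II}.
\end{proof}

Propositions \ref{prop.III}, \ref{prop.I}, and \ref{prop.II} together prove Theorem~\ref{thm.inverse}, and with it Theorem~\ref{thm.main}.

\begin{example}
Let $r=\beta/(2ik-\beta)$ with $\beta>0$. Since $r\in W_+$, we get $w_+=0$ and $\rho=r$. Then $g=1/(2ik-\beta)$ and $\mu=1$, so \eqref{eq.halpha} gives $\alpha=\beta$ and $h=1$, that is, $w_-=0$. These are the coordinates of $q=\beta\delta_0$.
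\end{example}

\begin{remark}
The same argument covers the exceptional case. Let $\cR_0=\{r\in\cR:|r(0)|<1\}$, with the topology of $W$. For $\alpha=0$, formula \eqref{eq.II} is the Cayley transform, which by Wiener's lemma is a homeomorphism of $\cH$ onto $\cR_0\cap W_+$. By \eqref{eq.split} and the proof of Proposition~\ref{prop.III}, formula \eqref{eq.III} is a homeomorphism of $X_0^+\times(\cR_0\cap W_+)$ onto $\cR_0$. So $\cS_\pm$ map the exceptional potentials homeomorphically onto $\cR_0$, as was shown in \cite{FHMP}.
\end{remark}

\end{document}
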